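\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\tol}{\overset{\mathcal{L}}{\longrightarrow}}

\title[The QuickSort law under updates]
{On the limiting {\tt QuickSort} distribution under insertions and deletions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The limiting {\tt QuickSort} distribution describes the fluctuations of the path length of a random binary search tree. We determine what becomes of it when the tree is updated by random insertions and by Hibbard's deletion algorithm. For a tree of about $n$ keys with independent exponential lifetimes, the {\tt QuickSort} law survives exactly $o(n^{9/5})$ updates. After order $n^{9/5}$ updates the limit is its convolution with a normal law. From then on, and in the steady state, the path length is asymptotically normal. We also find the asymptotic variance at all times.
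\end{abstract}

\maketitle

\section{Introduction}

Write $X_n$ for the number of comparisons made by {\tt QuickSort} on $n$ distinct keys in uniformly random order. Conditioning on the rank $U_n$ of the first pivot gives $X_0=0$ and
\[
X_n\overset{\mathcal L}{=}X_{U_n-1}+X^*_{n-U_n}+n-1,
\]
where $(X_k^*)$ is a copy of $(X_k)$, and $U_n$ and the two sequences are independent. One has $\E X_n=2(n+1)\sum_{k\le n}k^{-1}-4n$ and $\Var X_n\sim\sigma^2n^2$, with
\[
\sigma^2:=7-2\pi^2/3 .
\]
R\'egnier~\cite{Reg} and R\"osler~\cite{Ros} showed that $(X_n-\E X_n)/n$ converges in law to a random variable $Z$. Its density $f$ is smooth and positive~\cite{FJ}. Building on work of Janson~\cite{Jan}, Fill and Hung~\cite{FH} obtained bounds on $f$ which imply that, as $x\to\infty$,
\begin{equation}\label{tails}
\ln f(x)\sim-x\ln x,\qquad \ln(-\ln f(-x))\sim\bigl(2-\tfrac1{\ln2}\bigr)^{-1}x .
\end{equation}

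The variable $X_n$ is also the path length (the sum of the depths of the keys) of a binary search tree built by $n$ random insertions. The theory above therefore describes a search tree from which nothing has been deleted. The classical deletion algorithm is due to Hibbard~\cite{Hib}; see \cite[Section~6.2.2]{Knu}. A key with no right child is replaced by its left subtree. Any other key is replaced by its successor, whose former place is taken by the successor's right subtree.

Hibbard proved that one random deletion leaves a tree of random shape, but Knott~\cite{Kno} found that this property is lost once insertions follow. Jonassen and Knuth~\cite{JK} needed Bessel functions to analyze trees with at most three keys. Simulations by Eppinger~\cite{Epp} indicated that large trees deteriorate under prolonged updating. Culberson and Munro~\cite{CM89} explained this heuristically and predicted an average depth of about $\sqrt{2n/(9\pi)}$ in the steady state. They established the order $\sqrt n$ in a simplified model in which each deleted key is reinserted~\cite{CM90}. These works concern the mean. We know of no published limit law or asymptotic variance for the path length under updates.

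We work in continuous time. Let $\Pi$ be a Poisson process of vertical segments $\{x\}\times[r,r+\ell)$ in the plane, with intensity $dx\,dr\,e^{-\ell}d\ell$. Such a segment is the life of the key $x$. At time $0$ the living keys in $(0,n)$ are inserted into an empty tree in uniformly random order. Afterwards each key in $(0,n)$ is inserted when it is born, and is deleted by Hibbard's algorithm when it dies. Thus the tree always has a Poisson($n$) number of keys, inserted keys are uniform, and each deletion removes a uniformly chosen key. By time $t$ there have been about $nt$ insertions and as many deletions. Let $L_t$ be the path length at time $t$.

We write $\bar Y:=Y-\E Y$, and we put
\[
\kappa^2:=\frac{2\,(3-2\sqrt2)}{5\sqrt{2\pi}}=0.0273\ldots
\]
Throughout, $G$ is a standard normal variable independent of $Z$. The first theorem gives the limit law at all times, and the second identifies the two sources of fluctuation.

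\begin{theorem}\label{T:main1}
Let $t=t(n)\ge0$ be arbitrary and put $u:=\min(t,n)$. As $n\to\infty$,
\[
\Var L_t\sim\sigma^2n^2+\kappa^2u^{5/2}.
\]
{\rm(a)} If $t/n^{4/5}\to\theta\in[0,\infty)$, then $\bar L_t/n\tol Z+\kappa\,\theta^{5/4}G$.

\noindent
{\rm(b)} If $t/n^{4/5}\to\infty$, then $\bar L_t/(\kappa u^{5/4})\tol G$.
\end{theorem}

\begin{theorem}\label{T:main2}
Let $B_u$ be the backbone sum defined at~\eqref{Bdef}. It is a function of $\Pi$, and its law depends only on $u$. In the setting of Theorem~\ref{T:main1},
\begin{equation}\label{decomp}
\|\bar L_t-\bar L_0-\bar B_u\|_2=o(n+u^{5/4}).
\end{equation}
Moreover, as $u\to\infty$,
\begin{equation}\label{clt}
\Var B_u\sim\kappa^2u^{5/2}\qquad\text{and}\qquad \bar B_u/(\kappa u^{5/4})\tol G .
\end{equation}
\end{theorem}

\begin{remark}\label{R:main}
(a)~Theorem~\ref{T:main2} implies Theorem~\ref{T:main1}. Indeed, given $\Pi$, the variable $L_0$ has the law of $X_N$, where $N$ is the number of initial keys. Also $\Var\E(L_0\mid\Pi)=O(n\ln^2n)$. Hence $\Var L_0\sim\sigma^2n^2$, the conditional law of $\bar L_0/n$ given $\Pi$ converges in probability to that of $Z$, and $\Cov(L_0,B_u)=o(n\|\bar B_u\|_2)$. So only Theorem~\ref{T:main2} needs proof.

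(b)~For fixed $n$ the law and the moments of $L_t$ converge as $t\to\infty$ (see Section~\ref{S:walkers}). Since $t(n)$ is arbitrary, the steady-state path length is asymptotically normal with variance $(1+o(1))\kappa^2n^{5/2}$.

(c)~The proof gives $\E L_t=(1+o(1))\sqrt{2/(9\pi)}\,u^{3/2}+O(n^{1.02})$, which agrees with the prediction of~\cite{CM89}. So for $n^{0.7}\le t=o(n^{0.8})$ the mean exceeds that of a random tree by a power of $n$, and yet the fluctuations still follow the {\tt QuickSort} law.

(d)~For $c>0$ let $f_c$ be the density of $Z+cG$. Then $\ln f_c(x)\sim-x\ln x$ and $\ln f_c(-x)\sim-x^2/(2c^2)$. The lower bounds follow from~\eqref{tails} by restricting $Z$ to $[x,x+1]$ and to $[0,1]$, respectively. The upper bounds follow by splitting at $Z=(1-\delta)x$ and at $Z=-\delta x$, and letting $\delta\to0$. Thus in the critical window the limit keeps the leading order of the {\tt QuickSort} right tail, while its left tail becomes Gaussian.

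(e)~We do not treat the variant in which insertions and deletions strictly alternate, or the symmetrized deletion rule of~\cite{Epp}. Nor do we expand $\E L_t$ to the accuracy of the fluctuations.
\end{remark}

Our method is to read the tree as the genealogy of coalescing walkers that run backward in time. The tokens of Section~\ref{S:tokens} are a form of the tags of Culberson and Munro, who also recognized the role of the backbone. The passage to backward paths goes back to Arratia~\cite{Arr}, and the restarting argument in Lemma~\ref{L:density} is adapted from Newman, Ravishankar, and Sun~\cite{NRS}. The factor $3-2\sqrt2$ was found for coalescing Brownian motions by Glinyanaya and Fomichov~\cite{GF}; we rederive it below.

Section~\ref{S:prelims} introduces the tokens and the walkers. Section~\ref{S:coal} estimates how the walkers coalesce. We prove~\eqref{clt} in Section~\ref{S:backbone} and~\eqref{decomp} in Section~\ref{S:decomp}.

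\section{Preliminaries}\label{S:prelims}

\subsection{Tokens and stamps}\label{S:tokens}
Give each initial key a \emph{token} stamped with an independent uniform number in $(-1,0)$, and build the initial tree by inserting the keys in the order of these stamps. A key born at time $r>0$ receives a token stamped $r$. When a key is deleted, all its tokens pass to its successor. They are discarded if there is no successor in $(0,n)$. Tokens therefore never overtake one another. The \emph{stamp of a key} is the smallest stamp among the tokens it holds.

\begin{lemma}\label{L:heap}
At all times, $y$ is an ancestor of another key $x$ if and only if $y$ has the smallest stamp among the keys from $x$ to $y$, inclusive.
\end{lemma}

\begin{proof}
The assertion is equivalent to saying that stamps increase down the tree. Insertion preserves this property. If a deleted key has a right child, then its successor is a descendant and takes over both its place and its stamp. Otherwise its successor, if any, is an ancestor, whose stamp does not change.
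\end{proof}

\subsection{Backward walkers}\label{S:walkers}
Fix $t$, and let \emph{reversed time} $s\ge0$ stand for real time $t-s$. The law of $\Pi$ is invariant under translations and under time reversal. When we speak of walkers, the words ``living'' and ``dies'' refer to reversed time.

For real $x$, the \emph{walker} $W^x_s$ starts at the largest key in $(-\infty,x]$ living at $s=0$. Whenever the key it occupies dies, it jumps to the nearest living key on the left. Walkers use all of $\Pi$, including the keys outside $(0,n)$, and their paths are right-continuous. They keep their order, and they stay together after meeting. Let $\tau(x,x')$ be the meeting time of $W^x$ and $W^{x'}$, and put $\zeta(x):=\inf\{s:W^x_s\le0\}$. For a key $y$ living at $s=0$, let $y-$ be the preceding key on the line, and put
\[
\tau(y):=\tau(y-,y),\qquad \alpha(y):=\min(\tau(y),\zeta(y)).
\]

\begin{lemma}\label{L:dual}
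Let $0\le s\le t$ and $0\le x\le n$. A token located at $z$ at reversed time $s$ is held at real time $t$ by a key in $(0,x]$ if and only if $z\le W^x_s$.
\end{lemma}

\begin{proof}
Follow the token forward in real time, moving it to the successor on the line when it would be discarded. We check that the relation $z\le W^x$ is preserved. At a deletion the walker stays on a key that is not deleted, and the token passes to the next key, so it cannot cross the walker. At an insertion the token does not move, and the walker can only move from a key to the newly born key next to it on the right.
\end{proof}

Every key in the tree holds at least its own token. Hence a key $y\in(0,n)$ holds at time $t$ a token that already existed at reversed time $s$ if and only if $s<\alpha(y)$. If $\alpha(y)<t$, we call $y$ \emph{young}; its stamp is then $t-\alpha(y)$. Otherwise we call $y$ \emph{old}; its stamp is then that of an initial key. For fixed $n$, all keys are young with probability tending to $1$ as $t\to\infty$. This gives the convergence asserted in Remark~\ref{R:main}(b).

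Define the \emph{backbone} and the \emph{backbone sum} by
\begin{equation}\label{Bdef}
\cB:=\{y>0\text{ living at }s=0:\ \zeta(y-)<\tau(y)\},\qquad
B_u:=\sum_{y\in\cB,\ y\le u}y .
\end{equation}
If $y\in\cB$ and $x\in(0,y)$ is a key, then $\alpha(x)\le\zeta(y-)<\alpha(y)$. So a young key of $\cB$ is an ancestor of all smaller keys in the tree.

\subsection{Decoupling}
The letters $c$ and $C$ denote positive constants that may change from line to line. A probability is \emph{negligible} in a parameter if it decays faster than every power of that parameter. The quantities we estimate are bounded by polynomials in the parameter and in Poisson counts with polynomially bounded means. Negligible events therefore contribute negligibly to their moments.

\begin{lemma}\label{L:decouple}
Let $R_1,\dots,R_m$ be regions inside a square of side $a\ge1$. Suppose that every vertical segment meeting two of them has length at least $\ell\ge1$. Let $\Pi_i$ be the set of segments of $\Pi$ that meet $R_i$. Then $(\Pi_1,\dots,\Pi_m)$ can be coupled with a vector of independent copies of its components, with failure probability at most $Cma^2\ell e^{-\ell}$.
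\end{lemma}

\begin{proof}
The segments shorter than $\ell$ form independent families for different $i$. Replace the remaining segments by an independent sample for each $i$. The expected number of such long segments meeting the square is $a\int_\ell^\infty(a+l)e^{-l}\,dl$.
\end{proof}

The \emph{trace} of $W^x$ consists of its vertical pieces, its horizontal jumps, and the initial piece from $x$ to $W_0^x$. As long as the trace stays in a region, it is determined by the segments that meet the region.

\section{Coalescence of the Walkers}\label{S:coal}

\subsection{Comparison with independent walkers}
The walkers are not independent before they meet, but there is an exact one-sided comparison.

\begin{lemma}\label{L:compare}
{\rm(a)} The process $W_0^x-W^x_s$ is compound Poisson, with rate $1$ and standard exponential jumps. It is independent of the standard exponential variable $x-W^x_0$.

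\noindent
{\rm(b)} Let $x_1<\dots<x_k$. There is a copy $\widetilde W$ of $W^{x_k}$, independent of $(W^{x_1},\dots,W^{x_{k-1}})$, such that $W^{x_k}_s\le\widetilde W_s$ for all $s<\tau(x_{k-1},x_k)$.
\end{lemma}

\begin{proof}
Reveal a walker one jump at a time, by scanning leftward for the first living key. The segments that meet its trace are exactly those it occupies at some time. Given what has been revealed, the other segments form a Poisson process with the original intensity, restricted to the segments that miss the trace. Each scan of a single walker takes place to the left of its earlier trace, and residual lifetimes are exponential. This proves~(a).

For (b), reveal the first $k-1$ walkers. Remove the segments that meet their traces, and add an independent Poisson sample of segments that meet these traces. The resulting process $\widetilde\Pi$ has the law of $\Pi$ and is independent of the traces. Let $\widetilde W$ be the walker from $x_k$ in $\widetilde\Pi$.

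Suppose $s<\tau(x_{k-1},x_k)$. The key $W_s^{x_k}$ lies strictly to the right of the other walkers. They do not occupy it later, because they only move left. They did not occupy it earlier, because they leave a key only when it dies. So this key belongs to $\widetilde\Pi$. Since $\widetilde W$ never jumps over a living key of $\widetilde\Pi$, the inequality is preserved at every jump.
\end{proof}

By (a), a walker has drift $-1$ and variance rate $2$. The exponential form of Doob's inequality gives, for $s\ge1$ and $K\ge0$,
\begin{equation}\label{dev}
\P\Bigl(\sup_{s'\le s}|W^x_{s'}-x+s'|>K\sqrt s\Bigr)\le Ce^{-cK}.
\end{equation}
Because walkers keep their order, we may apply~\eqref{dev} to all starting points in an interval by taking a union bound over the integers.

Put
\[
\cE(r):=\operatorname{erfc}(r/\sqrt8),\qquad \rho_0:=-\cE'(0)=(2\pi)^{-1/2}.
\]
Thus $\cE(r)$ is the probability that two independent Brownian motions of variance rate $2$, started at distance $r$, meet by time $1$.

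\begin{lemma}\label{L:limit}
Let $a_1<a_2\le a_3<a_4$ and $x_i=x+(a_i+o(1))\sqrt s$ as $s\to\infty$, with $x_2=x_3$ if $a_2=a_3$. Write $\cE_{ij}:=\cE(a_j-a_i)$. Then $\P(\tau(x_1,x_2)\le s)\to\cE_{12}$, and
\[
\P\bigl(\tau(x_1,x_2)\le s,\ \tau(x_3,x_4)\le s\bigr)\to
\cE_{12}\cE_{34}-\cE_{13}\cE_{24}+\cE_{14}\cE_{23}.
\]
\end{lemma}

\begin{proof}
We show by induction on $k$ that the rescaled paths $(W^{x_i}_{vs}-x+vs)/\sqrt s$, for $k$ distinct starting points, converge to coalescing Brownian motions $\beta^1,\dots,\beta^k$, jointly with their meeting times. Each path separately converges to a Brownian motion by Donsker's theorem.

Take a subsequential joint limit that includes the limit $\tilde\beta$ of the path $\widetilde W$ from Lemma~\ref{L:compare}. Let $T$ be the meeting time of $\tilde\beta$ and $\beta^{k-1}$. Let $\hat\beta$ follow $\tilde\beta$ until $T$ and $\beta^{k-1}$ afterwards. The time $\tau(x_{k-1},x_k)$ is at most the first time at which $\widetilde W\le W^{x_{k-1}}$, and the latter time, rescaled, converges to $T$. Hence $\beta^k\le\hat\beta$. But $\beta^k$ and $\hat\beta$ are Brownian motions with the same law, so they are equal. As $\beta^k>\beta^{k-1}$ before $T$, the rescaled meeting time converges to $T$. This completes the induction.

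For coalescing Brownian motions, the stated expression is the known Pfaffian formula for the probability that both pairs have met (see~\cite{TZ}). Indeed, as functions of the time and the starting points, both are bounded solutions of the heat equation in $\{a_1<\dots<a_4\}$ that vanish at time $0$. Both reduce to $\cE_{34}$, $\cE_{14}$, and $\cE_{12}$ on the three faces.
\end{proof}

\subsection{The number of distinct walkers}
For $I=(x,x']$, let $N(I,s)$ be the number of keys $y\in I$ with $\tau(y)>s$. Then $N(I,s)+1$ is the number of distinct positions at time $s$ of the walkers started in $[x,x']$. By translation invariance, $\E N(I,s)=|I|\rho(s)$ for some function $\rho$.

By the Mecke formula, $\rho(s)$ is the probability that $\tau(0)>s$ when a key is added at $0$. The proof of Lemma~\ref{L:compare}(b) applies to the walkers from $0-$ and $0$. So $\rho(s)$ is at most the probability that a symmetric compound Poisson walk, started from a standard exponential position, stays positive until time $s$. The gambler's ruin estimate \cite[Section~5.1]{LL} bounds this probability by $C(1+r)/\sqrt s$ for a start at $r$. Hence
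\begin{equation}\label{rho}
\rho(s)\le C/\sqrt s .
\end{equation}

\begin{lemma}\label{L:moments}
If $s\ge1$ and $|I|\le4\sqrt s$, then $\|N(I,s)\|_4\le C$.
\end{lemma}

\begin{proof}
Let $1\le K\le\sqrt s$ and $v:=s/40$. Apply~\eqref{dev} to the two endpoints of $I$. Outside an event of probability $Ce^{-cK}$, for each $i=0,\dots,19$ all walkers from $I$ lie at time $2iv$ in a deterministic interval $J_i$ of length $(2K+4)\sqrt s$. In that case $N(I,s)\le\min_iN_i$, where $N_i$ is the count $N(J_i,v)$ for walkers launched at time $2iv$. By~\eqref{rho}, $\E N_i\le CK$.

The twenty time windows are separated by gaps of length $v$. Outside an event negligible in $s$, all the traces involved lie in a square of polynomial size. By Lemma~\ref{L:decouple} we may treat the $N_i$ as independent, at negligible cost. Markov's inequality now gives $\P(N(I,s)>K^2)\le CK^{-20}$.

Thus $\P(N(I,s)>x)\le Cx^{-10}$ for $1\le x\le s$. The same bound holds for $x>s$, because $N(I,s)$ is at most the number of keys in $I$.
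\end{proof}

\begin{lemma}\label{L:density}
As $s\to\infty$ we have $\rho(s)\sim\rho_0/\sqrt s$.
\end{lemma}

\begin{proof}
For fixed $h>0$ we have $h\sqrt s\,\rho(s)\ge\P(\tau(0,h\sqrt s)>s)\to1-\cE(h)$. Letting $h\to0$ gives the lower bound.

For the upper bound, note first that Lemma~\ref{L:limit}, monotonicity in $r$, and the inequality $1-\cE(r)\le\rho_0r$ give
\begin{equation}\label{pair}
\P(\tau(0,r)>s)\le\rho_0\,r/\sqrt s+o(1),\quad\text{uniformly in }r\ge0 .
\end{equation}
Fix $\delta\in(0,1)$. Let $z_0<\dots<z_k$ be the distinct positions at time $\delta s$ of the walkers from $[0,\sqrt s]$. Then $\E(z_k-z_0)=\sqrt s$, and $\E k\le C/\sqrt\delta$ by~\eqref{rho}.

Put $\ell:=s^{1/10}$. Outside a negligible event, none of these walkers moves more than $\ell^2$ during the next $\ell$ time units. So the walkers at $z_{i-1}$ and $z_i$ can be distinct at time $s$ only if those launched from $z_{i-1}-\ell^2$ and $z_i$ at time $\delta s+\ell$ are distinct at time $s$. By Lemma~\ref{L:decouple}, we may treat the segments used after time $\delta s+\ell$ as independent of $(z_i)$. Then~\eqref{pair} yields
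\[
\sqrt s\,\rho(s)\le
\E\sum_{i=1}^k\Bigl[\frac{\rho_0\,(z_i-z_{i-1}+\ell^2)}{\sqrt{(1-\delta)s-\ell}}+o(1)\Bigr]+o(1)
=\frac{\rho_0}{\sqrt{1-\delta}}+o(1).
\]
Now let $\delta\to0$.
\end{proof}

\section{Central Limit Theorem for the Backbone}\label{S:backbone}

Near position $k^2$ the points of $\cB$ are spaced at distances of order $k$. Accordingly, define
\[
I_k:=((k-1)^2,k^2],\qquad M_k:=\#(\cB\cap I_k),\qquad
\xi_k:=k^{-2}\sum_{y\in\cB\cap I_k}y .
\]

\begin{lemma}\label{L:boxes}
{\rm(a)} We have $\|\xi_k\|_4\le\|M_k\|_4\le C$ and $\E\xi_k\to2\rho_0$.

\noindent
{\rm(b)} We have $|\Cov(\xi_k,\xi_l)|\le Ce^{-c|k-l|}$.

\noindent
{\rm(c)} For each $j\in\mathbb Z$ the limit $c_j:=\lim_k\Cov(\xi_k,\xi_{k+j})$ exists, and
\[
\sum_jc_j=2(3-2\sqrt2)\rho_0=5\kappa^2 .
\]
\end{lemma}

Before proving the lemma, we use it to obtain~\eqref{clt}.

\begin{proposition}\label{P:clt}
As $u\to\infty$ we have $\E B_u\sim\frac23\rho_0u^{3/2}$, and \eqref{clt} holds.
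\end{proposition}

\begin{proof}
Put $m:=\lfloor\sqrt u\rfloor$. By Lemma~\ref{L:boxes}(a), $B_u$ differs from $\sum_{k\le m}k^2\xi_k$ by $O(u)$ in $L^2$, and the formula for the mean follows. Parts (b) and (c), with dominated convergence, give
\[
\Var\sum_{k\le m}k^2\xi_k\sim\frac{m^5}{5}\sum_jc_j\sim\kappa^2u^{5/2}.
\]

Discard the indices $k\le m^{0.95}$. Group the others into blocks of length $\lfloor m^{1/5}\rfloor$, separated by gaps of length $\lfloor m^{1/10}\rfloor$, and discard the gaps too. By~(b), the discarded terms have total variance $o(m^5)$.

Outside an event negligible in $m$, every walker from $[0,m^2]$ satisfies $|W^x_s-x+s|\le m^{1.01}$ for $s\le2m^2$, and in particular has passed $0$ by time $2m^2$. The block sums are then determined by the segments meeting diagonal strips whose vertical distances exceed $m$. By Lemma~\ref{L:decouple} they can be coupled with independent copies, at negligible cost. By~(a), the fourth central moments of the block sums add up to
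\[
O\bigl(m^{4/5}(m^{1/5}m^2)^4\bigr)=o(m^{10}).
\]
Lyapunov's theorem finishes the proof.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{L:boxes}]
(a)~Fix $j\in\mathbb Z$ and $\delta\in(0,1/2]$, and write $I:=I_{k+j}$. By~\eqref{dev}, outside an event negligible in $k$ we have $|\zeta(y-)-k^2|<\delta k^2$ for all keys $y\in I$. Then
\[
N(I,(1+\delta)k^2)\le M_{k+j}\le N(I,(1-\delta)k^2).
\]
Lemma~\ref{L:moments} gives the moment bound. By Lemma~\ref{L:density}, the means of the two outer terms tend to $2\rho_0(1\pm\delta)^{-1/2}$. Since $\delta$ is arbitrary and $(1-1/k)^2M_k\le\xi_k\le M_k$, we obtain
\begin{equation}\label{L1}
\|\xi_{k+j}-N(I_{k+j},k^2)\|_1\to0,\qquad \E N(I_{k+j},k^2)\to2\rho_0 .
\end{equation}

(b)~Let $j:=l-k\ge3$. The distance between $I_k$ and $I_l$ is at least $(j-1)l$. Apply~\eqref{dev} to the four endpoints. Outside an event of probability $Ce^{-cj}$, their walkers satisfy $|W^x_s-x+s|\le jl/10$ for $s\le2l^2$, and so have passed $0$ by time $2l^2$. On this event $\xi_k$ and $\xi_l$ are determined by the segments meeting two strips at vertical distance at least $jl/3$. By Lemma~\ref{L:decouple}, the pair can be coupled with independent copies with failure probability $Ce^{-cj}$. H\"older's inequality and~(a) give the claim.

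(c)~Fix an integer $J\geq1$ and put $h:=2/J$. Divide $I_{k+j}$ into $J$ equal cells, each of length $(h+o(1))k$. Let $\xi^J_{k+j}$ count the cells whose two endpoint walkers have not met by time $k^2$. Then $\xi^J_{k+j}\le N(I_{k+j},k^2)$. By~\eqref{L1} and Lemma~\ref{L:limit},
\[
\limsup_k\|\xi_{k+j}-\xi_{k+j}^J\|_1\le2\rho_0-J(1-\cE(h)),
\]
which tends to $0$ as $J\to\infty$. Fourth moments are bounded uniformly in $J$, so the $L^2$ distance tends to $0$ in the same sense. Hence $c_j$ exists and equals $\lim_J\lim_k\Cov(\xi_k^J,\xi_{k+j}^J)$.

By Lemma~\ref{L:limit}, the indicators of two cells $i$ places apart have limiting covariance $\gamma_h(i)=\gamma_h(-i)$, where $\gamma_h(0)=\cE(h)(1-\cE(h))$ and, for $i\ge1$,
\begin{align*}
\gamma_h(i)&=\cE((i+1)h)\,\cE((i-1)h)-\cE(ih)^2\\
&=h^2\bigl(\cE\cE''-(\cE')^2\bigr)(ih)+O(h^3e^{-ih}).
\end{align*}
This estimate allows us to interchange the sum over $j$ and the limit in $J$. We get
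\[
\sum_jc_j=\lim_{J\to\infty}J\sum_{i\in\mathbb Z}\gamma_h(i)
=2\Bigl[\rho_0+2\int_0^\infty\bigl(\cE\cE''-(\cE')^2\bigr)\Bigr].
\]
Since $\cE'(r)=-\rho_0e^{-r^2/8}$, we have $\int_0^\infty(\cE')^2=\rho_0/\sqrt2$. Integration by parts gives $\int_0^\infty\cE\cE''=\rho_0-\rho_0/\sqrt2$. The sum is therefore $2(3-2\sqrt2)\rho_0$.
\end{proof}

\section{Decomposition of the Path Length}\label{S:decomp}

Put
\[
\lambda:=n^{1/100},\qquad H:=2\lambda(1+\sqrt u),\qquad D:=\lambda^4H .
\]
The path length $L_t$ counts the pairs $(y,x)$ of distinct keys in which $y$ is an ancestor of $x$. We divide these pairs into three classes:
\begin{itemize}
\item $L_t^{\rm back}$ counts the pairs with $y$ young, $y\in\cB$, and $x<y$;
\item $L_t^{\rm far}$ counts the pairs with $y$ old and $|x-y|>D$;
\item $L_t^{\rm near}$ counts all the other pairs.
\end{itemize}
With the same $D$, write $L_0=L_0^{\rm far}+L_0^{\rm near}$, regarding all initial keys as old.

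\begin{lemma}\label{L:parts}
For large $n$, uniformly in $t$, the following hold.

\noindent
{\rm(a)} $\|L_t^{\rm back}-B_u\|_2\le C\lambda(u+\lambda^2)$.

\noindent
{\rm(b)} $\E L_t^{\rm near}\le C\lambda^2n$ and $\Var L_t^{\rm near}\le C\lambda^{12}n(1+u)$. The same bounds hold for $L_0^{\rm near}$.

\noindent
{\rm(c)} $\|L_t^{\rm far}\|_2+\|L_0^{\rm far}\|_2\le C\lambda n$. If $t\le n^{9/10}$, then $\|L_t^{\rm far}-L_0^{\rm far}\|_2\le Cn\lambda^{-1/2}$.
\end{lemma}

We first check that this lemma completes the proof of the main theorems.

\begin{proof}[Proof of Theorem~\ref{T:main2}]
In view of Proposition~\ref{P:clt}, only~\eqref{decomp} remains. The bound in~(a) is $o(n+u^{5/4})$. The variance in~(b) is $O(n^{1.92})$ if $u\le n^{4/5}$, and $O(u^{2.4})$ otherwise. By~(c), the difference of the far parts is $o(n)$ in $L^2$ if $t\le n^{9/10}$. For larger $t$ it is $O(n^{1.01})=o(u^{5/4})$. This proves~\eqref{decomp}.
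\end{proof}

The formula in Remark~\ref{R:main}(c) follows from the same lemma and Proposition~\ref{P:clt}. The rest of the section proves Lemma~\ref{L:parts}.

\subsection{A typical event}
Let $\Omega$ be the event that all of the following hold.
\begin{enumerate}
\item[(i)] $|W_s^x-x+s|\le\lambda(1+\sqrt s)$ for all $x\in[0,n]$ and $s\in[0,2n]$.
\item[(ii)] Every segment meeting $[-4n,2n]\times[0,2n]$, in reversed time, has length at most $\lambda$.
\item[(iii)] At real times $0$ and $t$, the number of keys in each interval $J\subset(0,n)$ differs from $|J|$ by at most $\lambda(1+\sqrt{|J|})$.
\item[(iv)] Every path from the root of the initial tree has at most $\lambda$ keys.
\end{enumerate}
The complement of $\Omega$ is negligible in $n$. For (i) this follows from~\eqref{dev}, and for (ii) and (iii) from Poisson tail bounds. For (iv), recall that the depth of a key is a sum of two record counts in random permutations, and apply Chernoff's bound. We therefore argue on $\Omega$ from now on.

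By (i), every walker from $[0,n]$ has passed $0$ by time $2n$. Also $|W_s^x-x+s|\le H$ for $s\le\min(t,2n)$.

For a key $y$ in the tree at time $t$, let $d_t^-(y)$ be the distance from $y$ to the nearest key on its left with a smaller stamp, or to $0$ if there is none. Define $d_t^+(y)$ in the same way on the right, with $n$ in place of $0$. By Lemma~\ref{L:heap}, the subtree of $y$ consists of the keys in its \emph{span} $(y-d_t^-(y),\,y+d_t^+(y))$. We need two facts about spans.

\smallskip
\emph{Young keys have short spans.} If $y$ is young and $r:=3\lambda(1+\sqrt{\alpha(y)})$, then
\begin{equation}\label{young}
d_t^+(y)\le r,\qquad\text{and also}\quad d_t^-(y)\le r\ \text{ if }y\notin\cB .
\end{equation}
To see this, write $\alpha:=\alpha(y)$. We may assume that $y+r<n$. By~(i), $W^{y+r}_\alpha$ exceeds the position of $W^y$ just before time $\alpha$, which is positive. By Lemma~\ref{L:dual}, the tokens at $W_\alpha^{y+r}$ end up in $(y,y+r]$. Their stamps are smaller than that of $y$, which proves the first bound.

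If $y\notin\cB$, then $\alpha=\tau(y)$ and $W^{y-}_\alpha=W^y_\alpha>0$. We may assume that $y-r>0$, and then $W^{y-r}_\alpha<W^y_\alpha$ by~(i). So the tokens at $W_\alpha^{y-}$ end up in $(y-r,y)$, which proves the second bound.

\smallskip
\emph{Every point lies in the spans of at most $\lambda$ old keys.} Let $y$ be an ancestor of $y'$, both old, and let $z$ and $z'$ be the initial keys whose stamps they carry. The tokens of the initial keys from $z$ to $z'$ are held by keys from $y$ to $y'$. So $z$ has the smallest stamp among them, and $z$ is an ancestor of $z'$ in the initial tree. The claim now follows from~(iv). In particular,
\begin{equation}\label{old}
\sum_{y\ \rm old}\bigl(d_t^-(y)+d_t^+(y)\bigr)\le\lambda n ,
\end{equation}
and the same bound holds at time $0$.

\subsection{The backbone pairs}
Let $y\in\cB\cap(0,n)$, so that $\zeta(y-)<\alpha(y)\le\zeta(y)$. By~(i), $y$ is young if $y<u-H$, and $y$ is old if $y>u+H$. A young key of $\cB$ is an ancestor of all smaller keys. Hence (iii) gives
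\[
|L_t^{\rm back}-B_u|\le\lambda\bigl(1+\sqrt{u+H}\bigr)\,\#(\cB\cap(0,u+H])
+(u+H)\,\#(\cB\cap[u-H,u+H]).
\]
The first interval meets at most $1+\sqrt{u+H}$ of the intervals $I_k$, and the second meets at most $C\lambda$ of them. Since $H\le C(u+\lambda^2)$, Lemma~\ref{L:boxes}(a) proves Lemma~\ref{L:parts}(a).

\subsection{The near pairs}
Old keys account for at most $2\lambda n$ pairs. By~\eqref{young} and~(iii), a young key $y$ is the ancestor in at most $C\lambda^{3/2}(1+\sqrt{\min(\tau(y),2n)})$ near pairs. By~\eqref{rho},
\[
\E\sum_{y\in(0,n)}\sqrt{\min(\tau(y),2n)}=n\int_0^{\sqrt{2n}}\rho(r^2)\,dr\le Cn\ln n .
\]
Thus $\E L_t^{\rm near}\le C\lambda^2n$.

By~\eqref{young}, every near pair has $|x-y|\le D$. Let $Q_k$ count the near pairs with $y\in(kD,(k+1)D]$. Then $Q_k\le CD^2$ by~(iii). By Lemmas~\ref{L:heap} and~\ref{L:dual}, $Q_k$ is determined by two things:
\begin{itemize}
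\item the walkers from $[(k-1)D,(k+2)D]\cap[0,n]$, up to time $\min(t,2n)$;
\item if $t\le2n$, the stamps of the initial keys lying between these walkers at reversed time $t$.
\end{itemize}
By (i) and (ii), it is therefore a function of the segments of length at most $\lambda$, with their initial stamps, that meet the strip
\[
R_k:=\{(x,s):|x+s-kD|\le3D,\ 0\le s\le\min(t,2n)\}.
\]
Let $Q_k'$ be this function, truncated at $CD^2$ and set to $0$ where it is undefined. Then $Q'_k=Q_k$ on $\Omega$. No segment of length at most $\lambda$ meets both $R_k$ and $R_l$ when $|k-l|\ge8$, so $Q'_k$ and $Q'_l$ are then independent. Consequently
\[
\Var\sum_kQ'_k\le15\sum_k\E(Q_k')^2\le CD^2\sum_k\E Q'_k\le C\lambda^{12}n(1+u).
\]
The same argument applies to $L_0^{\rm near}$, whose summands depend only on the initial keys within distance $D$ and on their stamps. This proves Lemma~\ref{L:parts}(b).

\subsection{The far pairs}
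Each key has at most $\lambda$ old ancestors, which gives the first assertion of Lemma~\ref{L:parts}(c). For the second, assume that $t\le n^{9/10}$ and put
\[
F_t:=\sum_{y\ \rm old}\ \sum_\pm\bigl(d_t^\pm(y)-D\bigr)_+ .
\]
Define $F_0$ in the same way. By~(iii), for a term with $d:=d_t^\pm(y)>D$, the corresponding number of far pairs differs from $d-D$ by at most $\lambda(1+\sqrt d)\le2\lambda d/\sqrt D$. Since $D\ge\lambda^5$, \eqref{old} gives
\begin{equation}\label{LF}
|L_t^{\rm far}-F_t|+|L_0^{\rm far}-F_0|\le4n\lambda^{-1/2}.
\end{equation}

It remains to compare $F_t$ with $F_0$. By Lemma~\ref{L:dual} and~(i), the token of an initial key $z$ is discarded if and only if $z>W_t^n$, and this requires $z>n-t-H$. Otherwise the token is held at time $t$ by a key $z'$ with $|z'-z-t|\le H$. Say that $z$ \emph{survives} if its stamp is the stamp of $z'$. The map $z\mapsto z'$ is a bijection from the surviving initial keys to the old keys.

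We use two estimates for the initial tree. An initial key has a stamp of the form $w-1$, with $w$ uniform on $(0,1)$. Given $w$, the initial keys with smaller stamps form a Poisson process of rate $w$. So, for a key at a given position $z$ and $r>0$,
\begin{align}
\P(d_0^\pm(z)>r)&\le\int_0^1e^{-rw}\,dw\le\frac1r,\label{e1}\\
\P\bigl(d_0^\pm(z)>r,\ A^\mp(z)\bigr)&\le\int_0^1e^{-rw}\,2Hw\,dw\le\frac{2H}{r^2}.\label{e2}
\end{align}
Here $A^+(z)$ and $A^-(z)$ are the events that a key with a smaller stamp lies within distance $2H$ to the right, respectively left, of $z$.

\smallskip
\emph{Surviving keys.} Let $z$ survive, and let $(a,b)$ be its initial span. Tokens keep their order. So the span of $z'$ is bounded by the holders of the tokens of $a$ and $b$, unless $a=0$ or $b>W_t^n$. Apart from these exceptions, $|d_t^\pm(z')-d_0^\pm(z)|\le2H$. Such a difference affects $F_t-F_0$ only if $d_0^\pm(z)>D/2$. By~\eqref{e1}, the expected total of these differences is at most $CnH/D$.

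In the exceptional cases the difference is at most $t+2H$. An exceptional initial span contains the points just to the right of $0$ or of $W_t^n$. By~(iv) there are at most $2\lambda$ such spans, so they contribute at most $C\lambda(t+H)$.

\smallskip
\emph{Keys that do not survive.} These contribute to $F_0$ but not to $F_t$. If the token of $z$ is discarded, then $z>n-t-H$. By~\eqref{e1}, the expected contribution of all such keys is at most $C(t+H)\ln n$.

Otherwise the token of $z$ shares its holder with a token of smaller stamp. That token started within distance $2H$ of $z$, so $A^+(z)$ or $A^-(z)$ occurs. Only the opposite side of $z$ can then contribute to $F_0$. By~\eqref{e2}, the expected contribution of all such keys is at most $2n\int_D^\infty2Hr^{-2}\,dr=4nH/D$.

\smallskip
Adding these bounds and using $t\le n^{9/10}$, we find
\[
\E\bigl(|F_t-F_0|;\,\Omega\bigr)\le C\bigl(nH/D+\lambda(t+H)\bigr)\le Cn\lambda^{-4}.
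\]
By~\eqref{old}, $|F_t-F_0|\le\lambda n$ on $\Omega$. Hence $\E(F_t-F_0)^2\le Cn^2\lambda^{-3}$. Together with~\eqref{LF}, this proves part~(c) and completes the proof of Lemma~\ref{L:parts}.\qed

\end{document}
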